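# A short self-contained proof that a Pareto optimal and almost proportional allocation can be computed in strongly polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz, Moulin and Sandomirskiy proved that indivisible goods and chores can be divided among weighted agents, in strongly polynomial time, so that the outcome is fractionally Pareto optimal and proportional up to one item. We give an elementary proof that relies on no outside result. It replaces the exact computation of a fractional Pareto improvement by a procedure that moves polynomially many identical coins, one at a time. The agent of largest weight absorbs the resulting error.

*Keywords:* fair division, Pareto optimality, proportionality

## 1. Introduction

A set of indivisible items is to be divided among agents with additive utilities, which may be positive or negative. Since exact proportionality may be unattainable, Conitzer, Freeman and Shah [5] proposed *proportionality up to one item (PROP1)*. In the mixed setting, it asks that each agent can reach her proportional share by adding one item to her bundle or removing one from it.

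Strongly polynomial algorithms that combine PROP1 with Pareto optimality were found by Barman and Krishnamurthy [3] for goods, by Brânzei and Sandomirskiy [4] for chores with a fixed number of agents or items, and by Aziz et al. [1] for two agents with mixed utilities. Aziz, Moulin and Sandomirskiy [2] settled the general case, with arbitrary weights and with *fractional Pareto optimality (fPO)*.

The proof in [2] rounds a fractional allocation that is proportional and fPO. Its hard step, finding that allocation in strongly polynomial time, is delegated to Sandomirskiy and Segal-Halevi [11, Lemma 2.5]. Their algorithm in turn rests on a characterization of fPO by trading cycles. The proof also needs the theorem that every fPO allocation maximizes a positively weighted sum of utilities [11, 13]. The later work known to us either rounds an exact fractional solution as well [7, 12], or obtains existence results from fixed-point arguments [9].

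**Contribution.** We prove the theorem of [2] in full, covering mixed utilities, arbitrary weights, fPO and strongly polynomial time. The proof uses no Pareto improvement subroutine, no characterization of fPO, no linear programming and no equilibrium theorem. Efficiency is immediate, because every item goes to an agent with the highest weighted utility for it. The running time is bounded by counting coins.

**Method.** When a forest is rounded, the agent at a root loses nothing, so her "one item" is left unused. We spend it on avoiding an exact fractional solution. All values are paid out in whole coins, and the total error of at most $n+m$ coins is charged to a single root. If that root is an agent of largest weight, polynomially many coins suffice.

This observation is the new ingredient, and the tools around it are known. Scaling the prices of a set until a new edge becomes tight is standard in market algorithms [6]. Keeping payments integral while allowing small imbalances is an idea of Olver and Végh [10] for generalized flows, although we need none of their contraction machinery. The rounding rule is that of [2], and forest rounding appears earlier in [3, 4, 8].

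## 2. Preliminaries

Let $N=\{1,\dots,n\}$ be the set of agents and $O$ a set of $m$ items. We exclude trivial cases by assuming $n\ge2$ and $m\ge1$, and we write $k=n+m$. Agent $i$ has a utility $u_i(o)$ of arbitrary sign for each item $o$. She also has a weight $b_i>0$, with $\sum_i b_i=1$. Utilities are additive, and the *share* of agent $i$ is $t_i=b_i u_i(O)$. We call $o$ a *chore* if $u_i(o)<0$ for every $i$, and a *good* otherwise.

A *fractional allocation* consists of numbers $x_{i,o}\ge0$ with $\sum_i x_{i,o}=1$ for each $o$. It gives agent $i$ the utility $\sum_o u_i(o)x_{i,o}$. An *integral allocation* is a partition $\pi=(\pi_1,\dots,\pi_n)$ of $O$. It is *fPO* if no fractional allocation is at least as good for every agent and better for some agent.

Agent $i$ is *satisfied* by $\pi$ if her bundle is worth at least $t_i$ to her after adding or removing at most one item. The allocation is *weighted PROP1* if it satisfies every agent.

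An algorithm is *strongly polynomial* if it uses $\mathrm{poly}(n,m)$ arithmetic operations and comparisons and, on rational input, all its numbers have bit length polynomial in the input size.

## 3. Algorithm

Let agent 1 have the largest weight, so that $b_1\ge 1/n$. Put
$$G=\sum_o\max\{u_1(o),0\},\qquad C=\sum_o\max\{-u_1(o),0\}.$$
The number $G-t_1=(1-b_1)G+b_1C$ is positive unless $u_1\equiv0$. Multiplying $u_1$ by a positive constant affects neither PROP1 nor fPO, so we may assume that
$$(1-b_1)G+b_1C=mk\qquad\text{or}\qquad u_1\equiv0. \tag{1}$$
A *coin* is one unit on this scale. Agent 1 can afford to lose $k$ coins.

**Lemma 1.** *If $u_1(\pi_1)\ge t_1-k$, then $\pi$ satisfies agent 1.*

*Proof.* We may suppose that $u_1(\pi_1)<t_1$. Then $u_1\not\equiv0$, and $G-u_1(\pi_1)>mk$ by (1). The left side is the sum of $|u_1(o)|$ over the positively valued items she lacks and the negatively valued items she holds. One of these at most $m$ terms exceeds $k$. Add or remove the corresponding item. ∎

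The algorithm maintains *multipliers* $\lambda_i>0$ and *prices* $p_o$ such that
$$\lambda_i u_i(o)\le p_o\qquad\text{for all } i\in N,\ o\in O. \tag{2}$$
A pair $(i,o)$ is *tight* if equality holds. The algorithm also maintains a *payment* $z_{i,o}$ from each item $o$ to each agent $i$. The payments are *valid* if they vanish on non-tight pairs, are nonnegative for goods, and are nonpositive for chores. Thus goods pay agents, and agents pay chores.

Agents and items are the *nodes*. Each node $v$ has *cash* $c_v$ and a *balance* $e_v$, defined by
$$c_o=p_o,\qquad e_o=c_o-\sum_i z_{i,o},\qquad\qquad c_i=-\lambda_it_i,\qquad e_i=c_i+\sum_o z_{i,o}.$$
So $e_o\ge0$ says that item $o$ pays out at most its price, and $e_i\ge0$ says that agent $i$ is paid at least her scaled share. Write $P=\sum_o p_o$. Summing (2) over the items and multiplying by $b_i$ gives
$$-c_i\le b_iP\quad\text{for all } i\in N,\qquad\text{and hence}\qquad \sum_v e_v=\sum_v c_v\ge0. \tag{3}$$

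Coins move in a directed graph $D$ on the nodes. Each tight pair $(i,o)$ gives the arc $o\to i$ if $o$ is a good, and the arc $i\to o$ if $o$ is a chore. If $z_{i,o}\ne0$, it gives the opposite arc too. Sending a coin along $o\to i$ increases $z_{i,o}$ by 1, and sending it along $i\to o$ decreases $z_{i,o}$ by 1. For integer payments, sending a coin along a simple path preserves validity. It moves one unit of balance from the first node to the last.

> **Algorithm 1**
>
> 1. Set $z=0$, $\lambda_1=1$, and $\lambda_i=1/(1+\sum_o|u_i(o)|)$ for $i\neq1$. Set $p_o=\max_i\lambda_iu_i(o)$.
> 2. While some node $v\ne1$ has $e_v<0$, perform the following *round* with *target* $v$. Here $S$ always denotes the current set of nodes from which $v$ is reachable in $D$, including $v$ itself.
>    - (a) While $1\notin S$ and $e_w<1$ for all $w\in S$, *scale* $S$: multiply the multipliers and prices of its nodes by the largest $\alpha\ge1$ that preserves (2) and leaves $e_w\le1$ for all $w\in S$. The payments do not change.
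>    - (b) Pick $w\in S$ with $w=1$ or $e_w\ge1$. Send a coin from $w$ to $v$ along a simple path.
> 3. For every good $o$ with $e_o>1$, increase $z_{1,o}$ by $e_o$.
> 4. Let $H$ be the undirected graph on all nodes whose edges are the pairs with $z_{i,o}\ne0$. While $H$ has a cycle, add $\delta$ and $-\delta$ alternately to the payments around it. Choose $\delta$ to cancel a payment of least absolute value on the cycle.
> 5. Root each tree of $H$ that contains an agent at an agent, making agent 1 a root. In these trees, give each good to its parent. Give each chore to one of its children, or to its parent if it has none. Give each isolated item $o$ to an agent maximizing $\lambda_iu_i(o)$. Return the resulting allocation $\pi$.

**Lemma 2.** *Algorithm 1 is well defined and strongly polynomial. In Step 5, the payments are valid, $e_1\ge-k$, and $e_v\ge0$ for every node $v\ne1$.*

*Proof.* A scaling does not affect the tightness of a pair with both ends or neither end in $S$. Every pair with $z_{i,o}\ne0$ is of this kind, since it carries arcs in both directions. Hence the payments stay valid and integral during Step 2. Also, $\lambda_1$ stays equal to 1, and no cash ever changes sign.

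*Balances.* Consider a node other than agent 1 during Step 2.

- If its cash is nonnegative, its balance stays nonnegative. Indeed, scalings do not lower the balance, and the node is picked in (b) only when its balance is at least 1. Such a node is never a target.
- If its cash is negative, its balance stays below 1. Indeed, the balance starts negative, is lowered by scalings, and gains a coin only when negative. Such a node is never picked in (b).

No scaling lifts a balance above 1. Therefore a node $w\neq1$ with $e_w>1$ has had a balance above 1 from the start, and has been neither scaled nor a target. Step 1 makes $|\lambda_it_i|<1$ and $\lambda_iu_i(o)<1$ for all $i\ne1$. It follows that, throughout Step 2,
$$w\ne1\text{ and }e_w>1\quad\Longrightarrow\quad w\text{ is a good and }e_w\le p_w=u_1(w). \tag{4}$$

*Number of rounds.* Agent 1 is never a target, so $e_1\le c_1$. By (3) and (4),
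$$b_1P\;\le\;\sum_{w\ne1}c_w\;\le\;\sum_{w\ne1}e_w\;\le\;G+k .$$
Thus $P\le n(G+k)$. Now (3) and (2) give
$$-c_i\le b_i\,n(G+k)\ \text{ for agents } i\ne1,\qquad -c_o\le|u_1(o)|\ \text{ for chores } o. \tag{5}$$
Since $nb_1\ge1$, assumption (1) shows that these bounds add up to at most
$$n(1-b_1)(G+k)+C\;\le\;n\big((1-b_1)G+b_1C\big)+nk\;\le\;nk(m+1).$$
The balance of a target equals its cash plus the number of coins delivered to it so far. Once that number reaches its bound in (5), the node is never a target again. Hence there are at most $nk(m+1)+k$ rounds.

*Length of a round.* The derivation of (5) did not use the maximality of $\alpha$, so (5) holds after scaling by any factor permitted in (a). As $c_v<0$, the permitted factors are bounded. They include 1 and are described by $O(nm)$ linear inequalities in $\alpha$. So the largest one exists and can be found in $O(nm)$ operations.

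At this factor, either some $w\in S$ has $e_w=1$, or an inequality (2) blocks any further increase. In the first case, loop (a) ends. In the second case, there is a tight pair such that either $i\in S$, $o\notin S$ and $u_i(o)>0$, or $o\in S$, $i\notin S$ and $p_o<0$. Either way the pair gives an arc entering $S$. The arcs inside $S$ survive, so $S$ grows. A round therefore has at most $k$ scalings, and Step 2 takes $O(n^2m^2k^2)$ operations in total.

*The last steps.* By (4), Step 3 uses only tight pairs. It leaves $0\le e_v\le1$ for all $v\ne1$, so $e_1\ge-k$ by (3). Each iteration of Step 4 preserves validity and all balances, deletes an edge of $H$, and creates none. Hence Steps 3–5 take $O(n^2m^2)$ operations.

*Size of the numbers.* Each scaling is stopped by a node $w$. Either $w$ lies outside the scaled set and keeps its old multiplier or price, or $e_w=1$, in which case $c_w$ is a positive integer of polynomial size. Every scaled multiplier and nonzero price is then determined from that of $w$ by a chain of at most $k$ equations $\lambda_iu_i(o)=p_o$. (Items of price zero make no payments, so they have no entering arcs and are not needed in these chains.) Thus each scaling adds at most a fixed polynomial in the input size to the largest bit length. The payments are integers of polynomial size in Step 2, and Steps 3 and 4 only add and subtract. ∎

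**Lemma 3.** *The allocation $\pi$ is weighted PROP1 and fPO.*

*Proof.* Fix an agent $i$. We claim that every item $o$ other than her parent contributes at least $z_{i,o}$ to $\lambda_iu_i(\pi_i)$. Recall that the edges of $H$ are tight, and that $e_o\ge0$ means $p_o\ge\sum_jz_{j,o}$. In particular, $p_o\ge z_{i,o}$ if $o$ is a good or if $i$ is its only neighbor. There are three cases.

- If $o$ is a child of $i$ and is a good or a leaf, she receives it. It contributes $p_o\ge z_{i,o}$.
- If $o$ is any other child of $i$, it is a chore that goes to someone else. It contributes $0\ge z_{i,o}$.
- If $o$ is not adjacent to $i$, then $z_{i,o}=0$, and she can receive $o$ only if it is isolated. In that case $p_o=e_o\geq0$. Chores have negative prices, so $o$ is a good and contributes $\max_j\lambda_ju_j(o)\ge0$.

Now suppose that $i$ has a parent $o$. If it is a good, add it to her bundle, so that it contributes $p_o\ge z_{i,o}$. If it is a chore, remove it if she holds it, so that it contributes $0\ge z_{i,o}$. After at most one change, and none if $i$ is a root, her bundle $\pi_i'$ obeys
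$$\lambda_iu_i(\pi_i')\;\ge\;\sum_o z_{i,o}\;=\;\lambda_it_i+e_i .$$
Every agent $i\ne1$ has $e_i\ge0$ and is therefore satisfied. Agent 1 is a root and has $\lambda_1=1$, so $u_1(\pi_1)\ge t_1-k$. She is satisfied by Lemma 1.

Finally, every item goes to an agent maximizing $\lambda_iu_i(o)$: by (2) and tightness for items in the rooted trees, and by construction for isolated items. So $\pi$ maximizes $\sum_{i,o}\lambda_iu_i(o)x_{i,o}$ over all fractional allocations $x$. A Pareto improvement would increase this sum, because all $\lambda_i$ are positive. ∎

Lemmas 2 and 3 together prove the main result of [2].

**Theorem 1.** *Every instance with additive utilities of arbitrary signs and positive weights has an integral allocation that is weighted PROP1 and fPO. Such an allocation can be computed in strongly polynomial time.*

**Example 1 (A complete run).** Two agents of equal weight divide a good $g$ and a chore $h$.

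| | $g$ | $h$ | share |
|---|---|---|---|
| agent 1 | $8$ | $-8$ | $0$ |
| agent 2 | $2$ | $-1$ | $1/2$ |

Condition (1) holds with $mk=8$. Initially $\lambda_2=1/4$, $p_g=8$ and $p_h=-1/4$. With agent 2 as the target, $\lambda_2$ is scaled to $4$, and two rounds bring her two coins from $g$. With $h$ as the target, $p_h$ is scaled to $-4$, and four rounds send four coins along $g\to2\to h$.

In Step 3, the good pays its remaining two coins to agent 1. The graph $H$ is now the path $1,g,2,h$, so agent 1 receives $g$ and agent 2 receives $h$. Agent 2 is satisfied, since adding $g$ would give her utility $1\ge1/2$.

## 4. Discussion

The algorithm of [2] first finds an efficient fractional allocation, and its analysis then invokes the existence of supporting multipliers. Algorithm 1 carries the multipliers from the start, so it needs only the trivial fact that a maximizer of positively weighted welfare is fPO. It also solves an easier intermediate problem, since one agent may fall slightly short of her share. This is why a single coin size is enough.

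We have not optimized the exponent. Our direct implementation takes $O(n^2m^2(n+m)^2)$ operations, a factor $n+m$ above the bound in Lemma 1 of [2], which is inherited from [11]. We also do not reprove Lemma 2.5 of [11]. The argument shows that Theorem 1 does not need it.
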